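# A short proof of the structure theorem for closed symmetric 2-differentials of the 1st kind

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bogomolov and De Oliveira proved that on a projective manifold every closed symmetric 2-differential of the 1st kind and rank 2 is induced from a cyclic or dihedral quotient of an abelian variety. We give a short proof that does not use the theory of cohomology jump loci. Stokes' theorem shows that the character attached to the differential has no first order deformation along which its two period cocycles persist. If the character had infinite order, the iterates of a Frobenius automorphism of the profinite fundamental group would produce such a deformation.

## 0. Introduction

The purpose of this note is to simplify the proof of the main result of [BoDeO13]. That result concerns holomorphic symmetric 2-differentials that are, near every point, the product of two closed holomorphic 1-forms. When the two factors are generically independent, they are unique up to their order and a pair of reciprocal constants. They therefore have a monodromy, and the substance of the theorem is that this monodromy is finite.

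**Theorem 3.2** (Bogomolov–De Oliveira). *Let $X$ be a projective manifold and let $w\in H^0(X,S^2\Omega^1_X)$ be closed of the 1st kind and of rank 2.*

*i) There are an unramified Galois covering $f:X'\to X$ with finite group $G$, a commutative diagram*

$$\begin{array}{ccc} X' & \xrightarrow{\ a_{X'}\ } & Alb(X')\\ {\scriptstyle f}\downarrow & & \downarrow{\scriptstyle q}\\ X & \xrightarrow{\ \ a\ \ } & Alb(X')/G\end{array}$$

*of holomorphic maps, and $\omega\in H^0(Alb(X'),S^2\Omega^1_{Alb(X')})^G$ with $f^*w=a_{X'}^*\omega$. Here $a_{X'}$ is the Albanese map. The group $G$ is cyclic, $\mathbb Z_m$, when $w$ is split, and dihedral, $D_{2m}$, when it is not.*

*ii) The group $\pi_1(X)$ has a normal subgroup $\Gamma$ with finite cyclic or dihedral quotient and with $\Gamma/[\Gamma,\Gamma]$ infinite. In particular $\pi_1(X)$ is infinite.*

After passing to a double cover, the monodromy is a character $\chi$. The original proof separates cases according to whether the flat line bundle of $\chi$ is torsion. The hard case uses three results:

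1. Simpson's theorem on torsion points of cohomology jump loci [Si93], which rests on transcendence theory.
2. The deformation theory of Green and Lazarsfeld [GrLa87].
3. Beauville's twisted Castelnuovo–De Franchis theorem [Be92], which gives two incompatible fibrations.

The torsion statement needed from 1 has other proofs. Those of Campana [Ca01] and Delzant [Dz08] use the geometry of Kähler groups, and that of Pink and Roessler [PiRo04] uses positive characteristic. The work closest to ours is by Esnault and Kerz [EsKe20], who describe the Galois stable subvarieties of the character variety. They use either Bogomolov's homothety theorem and $p$-adic analytic geometry, or class field theory and the Mordell–Lang theorem for tori.

Our proof uses none of these theorems, and it has no case distinction on $\chi$, no jump loci and no fibrations. A Frobenius automorphism $\Phi$ of the profinite fundamental group moves $\chi$ and the periods of the two factors of $w$. The iterates $\Phi^{r!}$ bring them back $\ell$-adically, simply because permutations of finite sets have finite order. If $\chi$ has infinite order it never returns exactly, and a difference quotient gives a nonzero first order deformation. Stokes' theorem excludes this.

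The separate ingredients have precedents. Lemma 1.3 is the finiteness of Frobenius coinvariants ([KaLa81], [De80, 1.3.1]), also used in [EsKe20]. The Galois action on rigid local systems appears in [Si92], and the $\ell$-adic dynamics of Frobenius on representations in [Li21]. The integrations by parts in section 2.2 are of the kind used in [GrLa87] and [Be92]. Section 2.1 and the passage to the Albanese variety follow [BoDeO13]. The simplification lies in Proposition 3.1, which takes the deformation directly from the Frobenius orbit. Everything is proved below from the textbook facts recalled in section 1.

## 1. Preliminaries

Throughout, $X$ is a connected projective manifold of dimension $n$ with Kähler form $\kappa$. We write $\tilde X$ for its universal cover, $\pi$ for its fundamental group and $\hat\pi$ for the profinite completion of $\pi$. A form on $X$ and its pullback to $\tilde X$ are denoted by the same letter.

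**Definition 1.1** ([BoDeO13]). A differential $w\in H^0(X,S^2\Omega^1_X)$ is:

a) *closed of the 1st kind* if each point has a neighborhood on which $w=\phi_1\phi_2$ with $\phi_1,\phi_2$ closed holomorphic 1-forms;

b) *of rank 2* if, in addition, $\phi_1\wedge\phi_2\not\equiv0$ in these decompositions (so $n\ge 2$);

c) *split* if it is a product of two meromorphic 1-forms on $X$.

We use three standard facts.

**(A)** [Vo02] Holomorphic 1-forms on $X$ are closed, and each class in $H^1(X,\mathbb C)$ is represented by $\theta+\bar\eta$ with $\theta,\eta$ holomorphic. The Albanese map induces an isomorphism on holomorphic 1-forms and identifies $H_1(X,\mathbb Z)/\text{torsion}$ with $\pi_1(Alb(X))$. Automorphisms of $X$ act compatibly on $Alb(X)$ by affine maps.

**(B)** [SGA1, Exp. IX, X, XII], [Mu70, §18] If $X$ and a base point are defined over a field $k\subset\mathbb C$, then $\hat\pi$ is the étale fundamental group of $X_{\bar k}$. Hence $Gal(\bar k/k)$ acts on $\hat\pi$ by continuous automorphisms, compatibly with pointed $k$-morphisms. For an abelian variety $A$, the maximal pro-$\ell$ quotient of this group is the Tate module $T_\ell A=\varprojlim A[\ell^s]$ with its usual Galois action.

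**(C)** [Mi86, §20] Let $A$ be an abelian variety over a finitely generated field $k\subset \mathbb C$ and let $\ell$ be a prime. Then $A$ extends to an abelian scheme over a normal finitely generated ring with fraction field $k$ in which $\ell$ is invertible, and its $\ell^s$-torsion is finite étale over that ring. Let $A_0/\mathbb F_q$ be the fiber at a closed point and $\sigma\in Gal(\bar k/k)$ a Frobenius element at that point. Then there is an isomorphism $T_\ell A\simeq T_\ell A_0$ under which $\sigma$ acts as the Frobenius of $\mathbb F_q$.

The first lemma is a weak form of Cassels' embedding theorem [Cas76].

**Lemma 1.2.** *Let $R\subset\mathbb C$ be a finitely generated ring. For some prime $\ell$ there is a field isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$ carrying $R$ into the ring of integers $\mathcal O_E$ of a finite extension $E$ of $\mathbb Q_\ell$.*

*Proof.* By Noether normalization, the generators of $R$ are integral over a ring $\mathbb Z[1/M,y_1,\dots,y_d]$ with the $y_i\in\mathbb C$ algebraically independent. Take $\ell\nmid M$ and send the $y_i$ to algebraically independent elements of $\mathbb Z_\ell$. This extends to an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$, since both fields are algebraically closed with the cardinality of the continuum. The generators of $R$ become integral over $\mathbb Z_\ell$. ∎

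**Lemma 1.3.** *Let $E$ be a finite extension of $\mathbb Q_\ell$. There is a continuous automorphism $\Phi$ of $\hat\pi$ such that every continuous character $\chi:\hat\pi\to\mathcal O_E^*$ with $\chi\circ\Phi^N=\chi$ for some $N\ge1$ has finite order.*

*Proof.* Choose a finitely generated field $k$ over which $X$, a base point, $A=Alb(X)$ and the pointed Albanese map are defined. Take $\sigma$ as in (C), and let $\Phi$ be its action on $\hat\pi$. By (A) and (B), the Albanese map gives a surjection $p:\hat\pi\to T_\ell A$ with $p\circ\Phi=\sigma\circ p$.

A suitable power $\chi^e$, $e\geq 1$, kills the torsion of $H_1(X,\mathbb Z)$ and takes values in the pro-$\ell$ group of principal units. Hence $\chi^e$ factors through $p$. If $\chi\circ\Phi^N=\chi$, the resulting character of $T_\ell A$ is trivial on $(\sigma^N-1)T_\ell A$.

A nonzero vector fixed by $\sigma^N$ would give points of unbounded order in the finite group $A_0(\mathbb F_{q^N})$. So $\sigma^N-1$ is injective on the finitely generated free $\mathbb Z_\ell$-module $T_\ell A$, and its cokernel is finite. Thus $\chi^e$ has finite order. ∎

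## 2. The monodromy of a 2-differential of the 1st kind

From now on $w$ is closed of the 1st kind and of rank 2.

### 2.1 Global decompositions

Let $\mathcal D$ be the group of matrices
$$\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&c\\c^{-1}&0\end{pmatrix},\qquad c\in\mathbb C^*.$$

**Proposition 2.1.** *On $\tilde X$ one has $w=\phi_1\phi_2$, with $\phi_1,\phi_2$ closed holomorphic 1-forms and $\phi_1\wedge\phi_2\not\equiv0$. There is a homomorphism $\rho:\pi\to\mathcal D$ such that*
$$\gamma^*\binom{\phi_1}{\phi_2}=\rho(\gamma)\binom{\phi_1}{\phi_2},\qquad\gamma\in\pi.\tag{2.1}$$
*The differential $w$ is split if and only if $\rho(\pi)$ consists of diagonal matrices.*

*Proof.* Let $\phi_1\phi_2=\psi_1\psi_2$ be two closed decompositions on a small ball. Polynomials over the field of meromorphic functions factor uniquely. So, after reordering, $\psi_1=h\phi_1$ and $\psi_2=h^{-1}\phi_2$ with $h$ meromorphic. Closedness gives $dh\wedge\phi_1=dh\wedge\phi_2=0$, and $h$ is constant because $\phi_1\wedge\phi_2\not\equiv0$.

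The ordered closed decompositions therefore form a locally constant sheaf, and $\mathcal D$ acts simply transitively on its stalks. A section over $\tilde X$ gives $(\phi_1,\phi_2)$ and (2.1).

If $w$ is split, one of its meromorphic factors is proportional to $\phi_1$ and not to $\phi_2$. This factor is $\pi$-invariant, so $\rho$ is diagonal. Conversely, suppose that $\rho$ is diagonal, and choose a rational vector field $V$ on $X$ with $h=\phi_1(V)\not\equiv0$. Then $\phi_1/h$ and $h\phi_2$ descend to meromorphic forms on $X$ with product $w$. ∎

### 2.2 First order rigidity

In this subsection $\rho$ is diagonal. Thus $\gamma^*\phi_j=\chi_j(\gamma)\phi_j$, where $\chi_1=\chi$ and $\chi_2=\chi^{-1}$ for a character $\chi:\pi\to\mathbb C^*$.

Suppose that $\pi$ multiplies a $(2,0)$-form $\Omega$ on $\tilde X$ by constants of modulus 1. Then $\Omega\wedge\bar\Omega\wedge\kappa^{n-2}$ descends to $X$, where it is a positive constant times $|\Omega|^2\kappa^n$. By Stokes' theorem,
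$$\Omega\wedge\bar\Omega\wedge\kappa^{n-2}\ \text{ exact on }X\quad\Longrightarrow\quad\Omega=0.\tag{2.2}$$

**Lemma 2.2.** *The character $\chi$ is unitary.*

*Proof.* By (A), the real class $\log|\chi|$ is represented by $\operatorname{Re}\theta$ with $\theta$ holomorphic. Write $\theta=dg$ on $\tilde X$. Then $g\circ\gamma-g$ is a constant with real part $\log|\chi(\gamma)|$. So $\pi$ multiplies the holomorphic forms $\psi_1=e^{-g}\phi_1$ and $\psi_2=e^{g}\phi_2$ by constants of modulus 1.

The form $\psi_j\wedge d\bar\psi_j\wedge\kappa^{n-2}$ descends to $X$, and its differential is $d\psi_j\wedge d\bar\psi_j\wedge\kappa^{n-2}$. By (2.2), $d\psi_j=0$. This says that $\theta\wedge\phi_1=\theta\wedge\phi_2=0$, so $\theta=0$. ∎

Write $\phi_j=dF_j$ on $\tilde X$, and define the periods $b_j(\gamma)\in\mathbb C$ by
$$F_j(\gamma x)=\chi_j(\gamma)F_j(x)+b_j(\gamma).\tag{2.3}$$
Sending $\gamma$ to the map $z\mapsto\chi_j(\gamma)z+b_j(\gamma)$ defines a homomorphism $\alpha_j$ from $\pi$ to the affine group $\operatorname{Aff}(\mathbb C)$.

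For functions $c,\xi:\pi\to\mathbb C$, define functions on $\pi\times\pi$ by
$$(D_jc)(\gamma,\delta)=c(\gamma\delta)-c(\gamma)-\chi_j(\gamma)c(\delta),\qquad(\xi\cup b_j)(\gamma,\delta)=\xi(\gamma)\chi_j(\gamma)b_j(\delta).$$
Up to sign, these are the coboundary and the cup product of group cohomology. The equation $\xi\cup b_j=D_jc$ says that $\alpha_j$ deforms to first order with linear part $\chi_j(1+\varepsilon\xi)$.

**Proposition 2.3.** *Let $\xi:\pi\to(\mathbb C,+)$ be a homomorphism. If $\xi\cup b_j$ lies in the image of $D_j$ for both $j=1$ and $j=2$, then $\xi=0$.*

*Proof.* By (A) there is a smooth function $h$ on $\tilde X$ with $h(\gamma x)=h(x)+\xi(\gamma)$ and $dh=\theta+\bar\eta$, where $\theta,\eta$ are holomorphic 1-forms on $X$.

Fix $j$ and write $\xi\cup b_j=D_jc$. By this equation and (2.3), the formula
$$\gamma\cdot(x,z)=\big(\gamma x,\ \chi_j(\gamma)(z+\xi(\gamma)F_j(x))+c(\gamma)\big)$$
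defines an action of $\pi$ on $\tilde X\times\mathbb C$. The quotient is a bundle of affine lines over $X$, so it has a smooth section. That is, there is a smooth function $H$ on $\tilde X$ with
$$H\circ\gamma=\chi_j(\gamma)(H+\xi(\gamma)F_j)+c(\gamma).$$
The 1-form $\beta=h\phi_j-dH$ then satisfies
$$\gamma^*\beta=\chi_j(\gamma)\beta,\qquad d\beta=(\theta+\bar\eta)\wedge\phi_j .$$

By Lemma 2.2, the forms $\beta\wedge\bar\theta\wedge\bar\phi_j\wedge\kappa^{n-2}$ and $\beta\wedge\eta\wedge\bar\phi_j\wedge\kappa^{n-2}$ descend to $X$. In their differentials only the terms of type $(n,n)$ survive. These are, respectively,
$$(\theta\wedge\phi_j)\wedge\overline{(\theta\wedge\phi_j)}\wedge\kappa^{n-2}\qquad\text{and}\qquad-(\eta\wedge\phi_j)\wedge\overline{(\eta\wedge\phi_j)}\wedge\kappa^{n-2}.$$
By (2.2), $\theta\wedge\phi_j=\eta\wedge\phi_j=0$. This holds for $j=1$ and $j=2$, so $\theta=\eta=0$ and $\xi=0$. ∎

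## 3. Global geometric properties

### 3.1 Finiteness of the monodromy

**Proposition 3.1.** *If $\rho$ is diagonal, then $\chi$ has finite order.*

*Proof.* Fix a finite generating set of $\pi$. The values of $\chi_j$ and $b_j$, $j=1,2$, lie in a finitely generated ring. By Lemma 1.2, we may regard this ring as a subring of $\mathcal O_E$, and $E$ as a subfield of $\mathbb C$. All limits below are taken in $E$.

The group $\operatorname{Aff}(\mathcal O_E)=\mathcal O_E\rtimes\mathcal O_E^*$ is profinite, so $\alpha_1$ and $\alpha_2$ extend continuously to $\hat\pi$. Take $\Phi$ from Lemma 1.3. Let $\chi_{j,r}$ and $b_{j,r}$ be the linear and translation parts of $\alpha_j\circ\Phi^{r!}$, restricted to $\pi$. Note that $\chi_{2,r}=\chi_{1,r}^{-1}$.

For each $s$, the continuous homomorphisms $\hat\pi\to\operatorname{Aff}(\mathcal O_E/\ell^s)$ form a finite set permuted by $\Phi$. For large $r$, $\Phi^{r!}$ acts trivially on this set. Therefore
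$$\chi_{j,r}\to\chi_j,\qquad b_{j,r}\to b_j\qquad(r\to\infty).\tag{3.1}$$

Suppose that $\chi$ has infinite order. By Lemma 1.3 and the density of $\pi$ in $\hat\pi$, we have $\chi_{1,r}\ne\chi$ for every $r$. Among the values of $\chi_{1,r}/\chi-1$ on the generators, let $t_r$ be one of largest $\ell$-adic absolute value. Then $t_r\neq0$ and $t_r\to0$. The units congruent to 1 modulo $t_r$ form a group, so
$$\chi_{1,r}=\chi\cdot(1+t_r\xi_r),$$
where $\xi_r:\pi\to\mathcal O_E$ equals 1 on one of the generators.

Since $\pi$ is countable and $\mathcal O_E$ is compact, we may pass to a subsequence along which $\xi_r$ converges pointwise to a function $\xi\ne0$. The identity
$$\xi_r(\gamma\delta)=\xi_r(\gamma)+\xi_r(\delta)+t_r\xi_r(\gamma)\xi_r(\delta)$$
shows that $\xi$ is a homomorphism. Moreover, $(\chi_{j,r}-\chi_j)/t_r$ tends to $\xi\chi_1$ for $j=1$ and to $-\xi\chi_2$ for $j=2$.

As $\alpha_j\circ\Phi^{r!}$ is a homomorphism, $b_{j,r}(\gamma\delta)=b_{j,r}(\gamma)+\chi_{j,r}(\gamma)b_{j,r}(\delta)$. Together with (3.1), this gives
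$$D_j\Big(\frac{b_{j,r}}{t_r}\Big)(\gamma,\delta)=\frac{\chi_{j,r}(\gamma)-\chi_j(\gamma)}{t_r}\,b_{j,r}(\delta)\ \longrightarrow\ \pm(\xi\cup b_j)(\gamma,\delta).\tag{3.2}$$

Finally, the image of $D_j$ on $E$-valued functions is closed under pointwise limits. Indeed, $D_j$ is the transpose of the linear map on finite formal sums
$$E[\pi\times\pi]\to E[\pi],\qquad[\gamma,\delta]\mapsto[\gamma\delta]-[\gamma]-\chi_j(\gamma)[\delta].$$
Its image is therefore the annihilator of the kernel of this map. Each element of that kernel imposes a linear condition on finitely many values, and such conditions pass to the limit.

By (3.2), $\xi\cup b_j$ lies in the image of $D_j$ for $j=1,2$. Since $E\subset\mathbb C$ and $\xi\ne0$, this contradicts Proposition 2.3. ∎

### 3.2 The structure theorem

**Theorem 3.2.** *Every $w\in H^0(X,S^2\Omega^1_X)$ that is closed of the 1st kind and of rank 2 satisfies assertions i) and ii) of the introduction.*

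*Proof.* The elements of $\pi$ with $\rho(\gamma)$ diagonal form a subgroup of index at most 2. The corresponding covering of $X$ is projective, and Proposition 3.1 applies to it. Hence $G=\rho(\pi)$ is finite, and its diagonal part is a cyclic group $\mathbb Z_m$.

By Proposition 2.1, $G=\mathbb Z_m$ if $w$ is split. Otherwise $G$ also contains an antidiagonal matrix. Such a matrix has order 2 and inverts the diagonal matrices under conjugation, so $G=D_{2m}$ (with $D_2=\mathbb Z_2$).

Put $\Gamma=\ker\rho$ and $X'=\tilde X/\Gamma$. The map $f:X'\to X$ is an unramified Galois covering with group $G$. The forms $\phi_j$ descend to $X'$, so $\phi_j=a_{X'}^*\nu_j$ for unique holomorphic 1-forms $\nu_j$ on $Alb(X')$.

The action of $G$ on $X'$ induces an action on $Alb(X')$ for which $a_{X'}$ is equivariant. Passing to the quotients gives the map $a$ and the diagram. Since $a_{X'}^*$ is injective on holomorphic 1-forms, $G$ transforms $(\nu_1,\nu_2)$ by the matrices in (2.1). These matrices preserve the product $\omega=\nu_1\nu_2$. Thus $\omega$ is $G$-invariant and $a_{X'}^*\omega=f^*w$, which proves i).

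For ii), we have $\pi/\Gamma\simeq G$. The manifold $X'$ carries two independent holomorphic 1-forms, so $\Gamma/[\Gamma,\Gamma]=H_1(X',\mathbb Z)$ has rank at least 4. ∎

**Remark.** The hypothesis $\phi_1\wedge\phi_2\not\equiv0$ cannot be dropped from Proposition 3.1. On a curve of genus at least 2, Riemann–Roch gives nonzero holomorphic 1-forms twisted by $\chi$ and by $\chi^{-1}$ for every unitary character $\chi$.
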